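\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{mthm}{Main Theorem}
\newtheorem{mcor}[mthm]{Corollary}
\newtheorem*{mq}{Question}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lema}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\m{\mathfrak{m}}
\def\nsch{\nu_{\mathrm{sch}}}

\begin{document}
\title{Equations of secant varieties need almost exponentially many factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grouping the factors of a tensor product turns equations for tensors of border rank at most $k$ with few factors into equations for tensors with many factors. Micha\l ek asked whether a number of factors depending only on $k$ suffices to generate the whole ideal in this way, and suggested a linear bound. We prove that any such number is at least $2^{ck/(\log k)^2}$, for an absolute constant $c>0$ and all large $k$. This holds even if one only wants to define the projective scheme. The proof shows that a bound on the number of factors for one secant variety forces degree bounds for the lower ones. We also give explicit superpolynomial bounds for which the failure is visible on a Zariski tangent space.
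\end{abstract}
\maketitle

\section{Introduction}
The general Markov model on the claw tree $K_{1,n}$ describes $n$ observed variables that become independent once a hidden variable with $k$ states is known. Its variety is the set $\sigma_k(V)$ of tensors of border rank at most $k$ in $V=V_1\otimes\dots\otimes V_n$, that is, the cone over the $k$-th secant variety of a Segre variety. The polynomials vanishing on it are the phylogenetic invariants of the model. The invariants of any tree can be assembled from those of claw trees \cite{AR,DK}, so claw trees are the essential case.

There is a general way to pass from small claw trees to large ones. Divide the $n$ factors into $m$ groups and regard the tensor product of each group as a single factor. This operation is called \emph{flattening}. It does not increase border rank, so each equation for $m$ factors gives an equation for $n$ factors. One hopes to obtain all equations in this way from a small $m$. The following results support this hope.
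\begin{enumerate}
\item For $k=1$ and $k=2$, flattenings to two factors generate the ideal. The case $k=2$ is a theorem of Raicu \cite{Raicu}.
\item For $k=3$, flattenings to three factors define the variety as a set \cite{Qi}.
\item For every $k$, flattenings to some bounded number of factors define the variety as a set. This follows from the work of Draisma and Kuttler \cite[Main Theorem II]{DK2}.
\item Related ideals are generated in bounded degree. This is known for secant varieties of Veronese varieties \cite{Sam} and for group-based models \cite{MV}.
\end{enumerate}
Micha\l ek's paper on scheme theoretic bounds for group-based models closes with the following problem. It comes with the remark that a linear bound is tempting to conjecture.

\begin{mq}[{\cite[Section 9]{Mic}}]
Given $k$, is there a number $m$ such that flattenings to $m$ factors generate the ideal of $\sigma_k(V)$, however many factors $V$ has?
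\end{mq}

Let $\nu(k)$ be the least such $m$. Let $\nsch(k)$ be the least $m$ for which these equations always define the correct projective scheme. We allow the value $\infty$. Clearly $\nsch(k)\le\nu(k)$. As far as we know, no superlinear lower bound was known for either function. We show that there is no linear, and even no polynomial, upper bound.

\begin{mthm}\label{main}
There is a constant $c>0$ such that for all sufficiently large $k$
$$\nu(k)\ \ge\ \nsch(k)\ >\ 2^{ck/(\log k)^2}.$$
The bound is forced already by the spaces $\C^3\otimes\C^3\otimes\C^5\otimes(\C^2)^{\otimes n}$, $n\ge1$.
\end{mthm}

We do not prove that $\nu(k)$ is finite. The theorem says that the answer to the Question is either negative, or positive with an almost exponential lower bound.

It is not enough to find equations of high degree, since these might all come from tensors with three factors. The main new step is a link between the number of factors for $\sigma_k$ and degrees for $\sigma_r$ with $r<k$. We say that a polynomial $g$ on a vector space $U$ has \emph{degree less than $m$ along} $t\in U$ if $\lambda\mapsto g(T+\lambda t)$ has degree less than $m$ for every $T\in U$.

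\begin{mthm}\label{transfer}
Let $U=U_1\otimes\dots\otimes U_p$, and let $t_1,\dots,t_\rho\in U$ be linearly independent decomposable tensors. Let $r,\rho\ge1$ and $k\ge r+\rho$. Suppose that for every $n$, flattenings to $m$ factors generate the ideal (resp.\ define the projective scheme) of $\sigma_k(U\otimes(\C^2)^{\otimes n})$. Then the equations of $\sigma_r(U)$ that have degree less than $m$ along each of $t_1,\dots,t_\rho$ generate its ideal (resp.\ define its projective scheme).

In particular, with $N=\dim U$, the ideal of $\sigma_r(U)$ is generated in degree at most $N(\nu(r+N)-1)$.
\end{mthm}

The third result is weaker asymptotically, but it has no hidden constants and the obstruction appears at first order.

\begin{mthm}\label{explicit}
Let $a,b\ge1$, $k>ab$ and $m=\binom{a+b}{a}-ab$. There are a tensor product $V$, a nonzero point $P\in\sigma_k(V)$ and a vector $v\in V$ with the following property. The differential at $P$ of every equation obtained by flattening to $m$ factors vanishes on $v$, but $v$ is not in the Zariski tangent space of $\sigma_k(V)$ at $P$. Hence
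$$\nsch(k)>\binom{a+b}{a}-ab .$$
\end{mthm}

The closest earlier result is that of \cite{DK2}. We point out two differences.
\begin{enumerate}
\item That theorem gives the existence of an upper bound, whereas we give lower bounds.
\item That theorem concerns sets, whereas our bounds concern schemes and ideals. They do not exclude a small set theoretic bound.
\end{enumerate}

In the language of phylogenetics we obtain the following.

\begin{mcor}\label{phylo}
Consider the general Markov model with $k$ states at every vertex. Suppose that $k$ is large and $m\le 2^{ck/(\log k)^2}$, or that $m\le\binom{a+b}{a}-ab$ with $ab<k$. Then there is a claw tree whose projective scheme is not defined by the invariants obtained by dividing its leaves into at most $m$ groups. For example, one can take $m=66$ for $k=20$ (amino acids) and $m=7948$ for $k=61$ (codons).
\end{mcor}

Section \ref{constr} contains two constructions, which move equations between $\sigma_r$ and $\sigma_k$. Section \ref{idea} describes how they are used. Section \ref{lemma} is devoted to a lemma on general translates of subspaces, whose method comes from \cite{Adl,BC}. Main Theorems \ref{transfer}, \ref{main} and \ref{explicit} are proved in Sections \ref{pf2}, \ref{pf1} and \ref{pf3} respectively. We finish with open problems.

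\section{Notation}
All vector spaces are complex and finite dimensional. A tensor in $V=V_1\otimes\dots\otimes V_n$ is \emph{decomposable} if it has the form $v_1\otimes\dots\otimes v_n$. The variety $\sigma_k(V)$ is the closure of the set of sums of $k$ decomposable tensors. The Zariski and Euclidean closures agree. Its ideal is $I_k(V)\subset\C[V]$.

Let $\pi$ be a partition of the set of factors. By $\sigma_k^\pi(V)\supset\sigma_k(V)$ we denote the variety defined in the same way, with each block of $\pi$ treated as one factor. Its ideal is $I_k^\pi(V)$. The \emph{equations obtained by flattening to $m$ factors} are the elements of
$$J_{k,m}(V):=\sum_{\pi\text{ with at most }m\text{ blocks}}I_k^\pi(V)\ \subset\ I_k(V).$$
A homogeneous ideal $J\subset I_k(V)$ \emph{defines the projective scheme} of $\sigma_k(V)$ if $J:\m^\infty=I_k(V)$, where $\m$ is the irrelevant ideal.

For a finite set $G$ let
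$$W_G:=\C[x_i: i\in G]/(x_i^2: i\in G)=\bigotimes_{i\in G}\langle 1,x_i\rangle ,$$
regarded as a tensor product of $|G|$ copies of $\C^2$. It has the basis $x^S=\prod_{i\in S}x_i$, for $S\subset G$. We write $W_n$ when $G=\{1,\dots,n\}$. We identify $T\in U$ with $T\otimes1\in U\otimes W_G$.

\section{Constructions}\label{constr}
In this section $U=U_1\otimes\dots\otimes U_p$ and $r\ge1$. The ideal $I_r(U)$ contains no nonzero polynomial of degree less than two.

\subsection{Lifting an equation}
The first construction turns an equation of $\sigma_r$ into an equation of $\sigma_{r+1}$ with more factors. It relies on the standard description of equations of secant varieties by polarization, as in \cite{LM}.

\begin{lema}\label{lift}
Let $f\in I_r(U)$ be homogeneous of degree $d\ge2$, let $\ell\in U^*$ and let $G=\{1,\dots,d\}$. There is $F\in I_{r+1}(U\otimes W_G)$, homogeneous of degree $d+1$, such that
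$$F(T+u\otimes x^G)=\ell(u)f(T)\qquad\text{for all }T,u\in U.$$
\end{lema}
\begin{proof}
Let $\tilde f$ be the symmetric $d$-linear form with $\tilde f(T,\dots,T)=f(T)$. For $\mathcal T=\sum_{S\subset G}T_S\otimes x^S$ put
$$F(\mathcal T):=\sum_{S\subset G}(-1)^{|S|}\,\ell(T_{G\setminus S})\,\tilde f(T_{S\cap\{1\}},\dots,T_{S\cap\{d\}}).$$
If $\mathcal T=T+u\otimes x^G$, then $T_{\{i\}}=0$ for all $i$, because $d\ge2$. Only $S=\emptyset$ contributes, which gives the stated value.

Tensors of the form
$$\mathcal T=\sum_{j=0}^{r}u_j\otimes\prod_{i=1}^d(1+y_{ji}x_i),$$
with $u_j$ decomposable and $y_{ji}\in\C$, are dense in $\sigma_{r+1}(U\otimes W_G)$. For such a tensor $T_S=\sum_ju_j\prod_{i\in S}y_{ji}$, so
$$F(\mathcal T)=\sum_{j_0,j_1,\dots,j_d}\ell(u_{j_0})\,\tilde f(u_{j_1},\dots,u_{j_d})\prod_{i=1}^d(y_{j_0i}-y_{j_ii}).$$
If $j_i=j_0$ for some $i\ge1$, the product is zero. Otherwise $u_{j_1},\dots,u_{j_d}$ lie in the span of the $r$ tensors $u_j$ with $j\ne j_0$. This span is contained in $\sigma_r(U)$, so $f$ and $\tilde f$ vanish on it. Thus every term is zero.
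\end{proof}

Now fix $h\ge1$ and nonzero decomposable tensors $t_1,\dots,t_h\in U$. They need not be independent.

\begin{df}[Leading coefficient $\Lambda$]
Let $G=G_1\sqcup\dots\sqcup G_h$, with all $G_a$ nonempty. For $F\in\C[U\otimes W_G]$ define $\Lambda F\in\C[U]$ by letting $(\Lambda F)(T)$ be the coefficient of $s_1\cdots s_h$ in
$$F\Big(T+\sum_{a=1}^h s_a\,t_a\otimes x^{G_a}\Big).$$
\end{df}

We regard $\C[U]$ as a subring of $\C[U\otimes W_G]$ through the projection $\mathcal T\mapsto T_\emptyset$. The map $\Lambda$ is then $\C[U]$-linear.

\begin{prop}\label{up}
For every nonzero homogeneous $f\in I_r(U)$ there are a set $G=G_1\sqcup\dots\sqcup G_h$ and $F\in I_{r+h}(U\otimes W_G)$ with $\Lambda F=f$.
\end{prop}
\begin{proof}
Apply Lemma \ref{lift} $h$ times. In step $a$ the space is $U\otimes W_{G_1\sqcup\dots\sqcup G_{a-1}}$, the new set $G_a$ has $\deg f+a-1$ elements, and we choose $\ell$ with $\ell(t_a)=1$. The final polynomial satisfies
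\[F\Big(T+\sum_as_at_a\otimes x^{G_a}\Big)=s_1\cdots s_h\,f(T).\qedhere\]
\end{proof}

\subsection{Equations that come from flattenings}
By Proposition \ref{up}, all homogeneous equations of $\sigma_r(U)$ occur as leading coefficients. Those that come from flattenings are much more special.

\begin{prop}\label{down}
Let $G=G_1\sqcup\dots\sqcup G_h$ with all $G_a$ nonempty, and let $F\in J_{r+h,m}(U\otimes W_G)$. There is a polynomial $R(T,\lambda)$ on $U\times\C^h$ such that:
\begin{enumerate}
\item $R$ has degree less than $m$ in each $\lambda_a$;
\item $R(T,0)=(\Lambda F)(T)$;
\item $R(T,\lambda)=0$ whenever $T-\sum_a\lambda_at_a\in\sigma_r(U)$.
\end{enumerate}
\end{prop}
\begin{proof}
By linearity we may assume that $F\in I^\pi_{r+h}(U\otimes W_G)$ for one partition $\pi$ with at most $m$ blocks. Let $G_{a1},\dots,G_{am_a}$ be the nonempty intersections of $G_a$ with the blocks. Thus $1\le m_a\le m$. Take parameters $y_{ai}$ and put
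$$w_a:=\prod_{i=1}^{m_a}(1+y_{ai}x^{G_{ai}})\in W_G.$$
Each $G_{ai}$ lies in one block, so $t_a\otimes w_a$ is decomposable with respect to $\pi$. Consider
\begin{equation}\label{expand}
F\Big(T+\sum_{a=1}^h\lambda_a\,t_a\otimes(w_a-1)\Big),
\end{equation}
and let $Q(T,\lambda)$ be the coefficient of the monomial $\prod_{a,i}y_{ai}$ in it.

The element $w_a-1$ involves only the parameters $y_{a1},\dots,y_{am_a}$ and has no constant term in them. Take a monomial of \eqref{expand} of degree $j$ in $\lambda_a$. It has degree at least $j$ in these parameters, and it does not involve them at all if $j=0$. Hence each monomial of $Q$ has degree between $1$ and $m_a$ in $\lambda_a$. Therefore
$$R:=Q/(\lambda_1\cdots\lambda_h)$$
is a polynomial satisfying (1).

The coefficient of $\lambda_1\cdots\lambda_h$ in \eqref{expand} is the $h$-th differential of $F$ at $T$, evaluated on the vectors $t_a\otimes(w_a-1)$. It is linear in each of these vectors. The coefficient of $\prod_iy_{ai}$ in $w_a-1$ is $x^{G_a}$. So $R(T,0)$ is the same differential evaluated on the vectors $t_a\otimes x^{G_a}$, which is (2).

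Finally, fix $T'\in\sigma_r(U)$ and put $T=T'+\sum_a\lambda_at_a$. The argument of $F$ in \eqref{expand} becomes
$$T'+\sum_{a=1}^h\lambda_a\,t_a\otimes w_a\ \in\ \sigma^\pi_{r+h}(U\otimes W_G).$$
So \eqref{expand} vanishes for all $\lambda$ and $y$. Thus $Q(T'+\sum_a\lambda_at_a,\lambda)$ is the zero polynomial in $\lambda$, and the same holds for $R$. This is (3).
\end{proof}

\subsection{Linear sections of Segre varieties}
Our examples are built from a classical configuration. Let $X_{a,b}=\PP^a\times\PP^b\subset\PP(\C^{a+1}\otimes\C^{b+1})$, where $a,b\ge1$. This variety is smooth, of codimension $ab$ and of degree $\binom{a+b}{a}$.

\begin{prop}\label{section}
Let $E\subset\C^{a+1}\otimes\C^{b+1}$ be a general subspace of dimension $ab+1$. Then $\PP(E)$ meets $X_{a,b}$ transversally in $\binom{a+b}{a}$ points, and any $ab+1$ of them span $\PP(E)$.
\end{prop}
\begin{proof}
By Bertini's theorem, a general $\PP^{ab+1}$ meets $X_{a,b}$ transversally in an irreducible nondegenerate curve. The general position theorem \cite[Chapter III, \S1]{ACGH} says that a general hyperplane meets such a curve transversally, in points any $ab+1$ of which are linearly independent.
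\end{proof}

Here transversality means that, at each of these points, $\PP(E)$ contains no line tangent to $X_{a,b}$.

\section{Idea}\label{idea}
Suppose that a line with decomposable direction $t$ meets $\sigma_r(U)$ in at least $m$ points and also contains a point $T\notin\sigma_r(U)$. Take $h=1$ in Proposition \ref{down}. The polynomial $R(T,\cdot)$ has too many roots, so it is zero. Hence the leading coefficient of every equation of $\sigma_{r+1}$ obtained by flattening to $m$ factors vanishes at $T$. By Proposition \ref{up}, some equation of $\sigma_{r+1}$ has a leading coefficient that does not. This is how Main Theorem \ref{explicit} is proved.

For Main Theorem \ref{main} we replace the line by an affine space of small dimension $\rho$ and count points by B\'ezout's inequality. To find such a space we proceed in three steps.
\begin{enumerate}
\item We take a small tensor with two decompositions and add $q$ general translates of it. The sum has at least $2^q$ decompositions.
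\item We show that these give $2^q$ different branches of the secant variety, even when $q$ is so large that the codimension $\rho$ is only of order $(\log q)^2$.
\item We cut the branches by a nearby affine space of dimension $\rho$.
\end{enumerate}

\section{A lemma on general translates}\label{lemma}
The second step rests on the next lemma. It is a variant of the argument used by Blomenhofer and Casarotti to prove nondefectivity \cite{BC}, which goes back to \AA dlandsvik \cite{Adl}. We need several subspaces at once, so we include a proof.

\begin{lema}\label{translates}
Let $U$ be an irreducible representation of a connected algebraic group $\Gamma$. Let $Z\subset U$ be a subspace of dimension $z$, and let $Y_1,\dots,Y_q\subset Z$ be subspaces with
$$\sum_i\dim Y_i+z(z-1)<\dim U.$$
Then $Z\cap(g_1Y_1+\dots+g_qY_q)=0$ for general $g_1,\dots,g_q\in\Gamma$.
\end{lema}
\begin{proof}
Put $Y_i:=Z$ for $i>q$. For $\gamma=(g_1,\dots,g_{q+j})\in\Gamma^{q+j}$ let $S(\gamma):=\sum_ig_iY_i$. Let $d_j$ be the dimension of $Z\cap S(\gamma)$ for general $\gamma\in\Gamma^{q+j}$. Suppose that $d_0>0$. Since $1\le d_0\le d_1\le\dots\le d_z\le z$, we have $d_j=d_{j+1}$ for some $j\le z-1$. Fix this $j$.

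Let $(\gamma,g)\in\Gamma^{q+j}\times\Gamma$ be general, and let $\gamma'$ arise from $\gamma$ by replacing one entry with $g$. Both $S(\gamma)$ and $S(\gamma')$ lie in $S(\gamma)+gZ$, and all three spaces meet $Z$ in dimension $d_j$. Hence $Z\cap S(\gamma)=Z\cap S(\gamma')$. Changing the entries one at a time, we see that $Z\cap S(\gamma)$ equals a fixed subspace $Z_0\ne0$ for all $\gamma$ in a dense open set $\Omega\subset\Gamma^{q+j}$.

As $U$ is irreducible, finitely many translates $g^{(1)}Z_0,\dots,g^{(s)}Z_0$ span it. Let $\Gamma$ act diagonally on $\Gamma^{q+j}$ by left multiplication, and choose $\gamma$ in the nonempty open set $\bigcap_lg^{(l)}\Omega$. Then $S(\gamma)$ contains each $g^{(l)}Z_0$, so $S(\gamma)=U$. But $\dim S(\gamma)\le\sum_{i\le q}\dim Y_i+(z-1)z<\dim U$, a contradiction.
\end{proof}

\section{Bounding degrees by the number of factors}\label{pf2}
\begin{proof}[Proof of Main Theorem \ref{transfer}]
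Let $K$ be the ideal generated by the elements of $I_r(U)$ of degree less than $m$ along each of $t_1,\dots,t_\rho$. Choose linear coordinates $(z,w)$ on $U$, with $z=(z_1,\dots,z_\rho)$, in which $t_1,\dots,t_\rho$ are the first $\rho$ basis vectors. Degree along $t_a$ is then degree in $z_a$. In particular $K$ is homogeneous.

Put $h:=k-r\ge\rho$ and $t_a:=t_1$ for $\rho<a\le h$. We claim that, for every $G=G_1\sqcup\dots\sqcup G_h$,
\begin{equation}\label{inK}
\Lambda\big(J_{k,m}(U\otimes W_G)\big)\subset K.
\end{equation}
Given $F\in J_{k,m}(U\otimes W_G)$, take $R$ from Proposition \ref{down} and set $\lambda_a=0$ for $a>\rho$. With new variables $\zeta=(\zeta_1,\dots,\zeta_\rho)$ write
$$R\big((\zeta,w),\ \zeta-z\big)=\sum_\beta\zeta^\beta g_\beta(z,w).$$
If $(z,w)\in\sigma_r(U)$, the left side vanishes for all $\zeta$, by property (3). So $g_\beta\in I_r(U)$. By property (1), $g_\beta$ has degree less than $m$ in each $z_a$. So $g_\beta\in K$. Substituting $\zeta=z$ and using property (2), we get $\Lambda F=\sum_\beta z^\beta g_\beta\in K$. This proves \eqref{inK}.

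Now let $f\in I_r(U)$ be nonzero and homogeneous. By Proposition \ref{up}, $f=\Lambda F$ for some $G$ and some $F\in I_k(U\otimes W_G)$. If flattenings generate the ideal, then $F\in J_{k,m}(U\otimes W_G)$, so $f\in K$. If they define the projective scheme, then for each coordinate $\xi$ on $U$ we have $\xi^jF\in J_{k,m}(U\otimes W_G)$ for large $j$. Thus $\xi^jf=\Lambda(\xi^jF)\in K$, which gives $f\in K:\m^\infty$.

For the last assertion take $t_1,\dots,t_N$ to be a basis of $U$ consisting of decomposable tensors.
\end{proof}

\section{Proof of Main Theorem \ref{main}}\label{pf1}
Throughout this section
$$U_0:=\C^3\otimes\C^3\otimes\C^5,\qquad U:=U_0\otimes W_n,$$
with $n$ large. Thus $\dim U=45\cdot2^n$. The nonzero decomposable tensors in $U$ form a smooth variety $\mathcal X$ of dimension $n+9$. We put
\begin{equation}\label{numbers}
e:=5(n+9),\qquad q:=\Big\lfloor\frac{\dim U}{e}\Big\rfloor-4e,\qquad r:=5q,\qquad\rho:=\dim U-qe .
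\end{equation}
Then $q\ge1$ and $4e^2\le\rho<4e^2+e$.

\subsection{A tensor with two decompositions}
It is well known that a general tensor in $U_0$ has six decompositions with five terms \cite{tB}. We use two of them. Take $E\subset\C^3\otimes\C^3$ as in Proposition \ref{section}, with $a=b=2$. Let $u_0,\dots,u_5\in E$ represent the six points. Fix $\Theta\in E\otimes\C^5$ of matrix rank five. For $\alpha\in\{0,1\}$ the vectors $u_j$ with $j\ne\alpha$ form a basis of $E$. Hence
$$\Theta=\sum_{j\ne\alpha}u_j\otimes c^\alpha_j ,$$
where the $c_j^\alpha$, $j\ne\alpha$, form a basis of $\C^5$. Regard the five summands as points of $\mathcal X$, and let $Y^\alpha\subset U$ be the sum of the tangent spaces to $\mathcal X$ at these points.

\begin{lema}\label{block}
Each $Y^\alpha$ is the direct sum of the five tangent spaces, so $\dim Y^\alpha=e$. Moreover $Y^0\ne Y^1$.
\end{lema}
\begin{proof}
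First work in $U_0$. A vector tangent to the decomposable tensors at $u_j\otimes c_j^\alpha$ has the form $\dot u_j\otimes c_j^\alpha+u_j\otimes\dot c_j$, where $\dot u_j$ is tangent at $u_j$ to the cone over $X_{2,2}$. Suppose that five such vectors, one for each $j\ne\alpha$, add up to zero. Reducing modulo $E\otimes\C^5$ gives $\dot u_j\in E$ for all $j$. By transversality $\dot u_j\in\C u_j$. The $j$-th vector thus lies in $u_j\otimes\C^5$. Since the five $u_j$ are independent, all five vectors are zero. So the five tangent spaces, each of dimension $9$, form a direct sum equal to $U_0$.

Let $P^\alpha\subset U_0$ be the five-dimensional span of the summands. We obtain
$$Y^\alpha=(U_0\otimes1)\oplus\big(P^\alpha\otimes\langle x_1,\dots,x_n\rangle\big).$$
Its dimension is $45+5n=5\dim\mathcal X$, which proves the first assertion.

The matrix rank of $\sum_{j\ne1}\mu_ju_j\otimes c_j^1\in E\otimes\C^5$ is the number of nonzero $\mu_j$. As $u_1$ is not proportional to any other $u_j$, the element $u_1\otimes c_1^0$ of $P^0$ is not in $P^1$. Hence $Y^0\ne Y^1$.
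\end{proof}

\subsection{A small affine space with many points of the secant variety}
\begin{prop}\label{many}
With the notation \eqref{numbers}, there are linearly independent decomposable tensors $t_1,\dots,t_\rho\in U$, with span $L$, and a tensor $T\in U\setminus L$, such that $(T+L)\cap\sigma_r(U)$ is finite and has at least $2^q$ points.
\end{prop}
\begin{proof}
Let $\Gamma$ be the product of the general linear groups of the factors of $U$. It is connected, acts irreducibly on $U$ and preserves $\mathcal X$. Put $Z:=Y^0+Y^1$, so that $\dim Z\le2e$. We have $(q-1)e+4e^2<\dim U$. Choose general $g_1,\dots,g_q\in\Gamma$. Lemma \ref{translates}, applied to the elements $g_i^{-1}g_j$, gives
$$g_iZ\cap\sum_{j\ne i}g_jY^{\alpha_j}=0\qquad\text{for all $i$ and all }\alpha\in\{0,1\}^q .$$
Consequently the sum $S_\alpha:=\sum_ig_iY^{\alpha_i}$ is direct, of dimension $qe$, and $S_\alpha\cap g_iZ=g_iY^{\alpha_i}$. Since $Y^0\ne Y^1$, the $2^q$ spaces $S_\alpha$ are pairwise distinct.

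Let $T_0:=\sum_ig_i\Theta$, and let $\Sigma:\mathcal X^r\to U$ be the summation map. For $\alpha\in\{0,1\}^q$, use decomposition number $\alpha_i$ for the term $g_i\Theta$. This gives a point $\xi_\alpha\in\mathcal X^r$ with $\Sigma(\xi_\alpha)=T_0$. The differential of $\Sigma$ at $\xi_\alpha$ has image $S_\alpha$. It is injective, because $\dim\mathcal X^r=r(n+9)=qe$. In particular $\dim\sigma_r(U)=qe$.

The variety $\mathcal X$ is irreducible and spans $U$. Hence the span $L$ of $\rho$ general points $t_1,\dots,t_\rho\in\mathcal X$ is a complement to each $S_\alpha$. Let $\eta:U\to U/L$ be the projection. The map $\eta\circ\Sigma$ is a local biholomorphism at every $\xi_\alpha$. Composing its local inverses with $\Sigma$, we get holomorphic maps
$$\phi_\alpha:B\to\sigma_r(U),\qquad\eta\circ\phi_\alpha=\mathrm{id}_B,$$
on a small ball $B$ around $\eta(T_0)$. The differential of $\phi_\alpha$ at $\eta(T_0)$ has image $S_\alpha$, so these maps are pairwise distinct. Thus their $2^q$ values are distinct outside a proper analytic subset of $B$.

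The variety $\sigma_r(U)$ is irreducible and has the same dimension as $U/L$. So the fibers of $\eta|_{\sigma_r(U)}$ are finite outside a proper algebraic subset of $U/L$. It remains to choose $T$ such that $\eta(T)$ is a nonzero point of $B$ outside both subsets.
\end{proof}

\subsection{Counting the points}
Let $k\ge r+\rho$. Suppose that flattenings to $m$ factors define the projective scheme of $\sigma_k(U_0\otimes W_{n'})$ for every $n'\ge1$. Take $t_1,\dots,t_\rho$, $L$ and $T$ from Proposition \ref{many}. By Main Theorem \ref{transfer}, away from the origin $\sigma_r(U)$ is the zero set of polynomials of degree less than $m$ along each $t_a$. The affine space $T+L\cong\C^\rho$ avoids the origin, and on it these polynomials have total degree at most $\rho m$.

By B\'ezout's inequality \cite[Section 12.3]{Ful}, a finite subset of $\C^\rho$ defined by polynomials of degree at most $D$ has at most $D^\rho$ points. Therefore $2^q\le(\rho m)^\rho$, that is,
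\begin{equation}\label{bound}
\log_2m\ \ge\ \frac q\rho-\log_2\rho .
\end{equation}

Write $k_n:=r+\rho$. As $n\to\infty$ we have
$$k_n\sim\frac{45\cdot2^n}{n},\qquad q\sim\frac{k_n}{5},\qquad\rho\sim100n^2 .$$
Given a large $k$, choose the largest $n$ with $k_n\le k$. Then $k_n\ge(\frac12-o(1))k$ and $n\sim\log_2k$. Now \eqref{bound} gives
$$\log_2m\ \ge\ (1-o(1))\,\frac{k}{1000(\log_2k)^2}.$$
This proves Main Theorem \ref{main}.\qed

\section{Proof of Main Theorem \ref{explicit}}\label{pf3}
Fix $a,b\ge1$. Put $s:=ab$, $D:=\binom{a+b}{a}$ and $m:=D-s$. Note that $m\ge1$.

\begin{lema}\label{line}
For every $r\ge s$ there are a tensor product $U$, a tensor $T\in U\setminus\sigma_r(U)$, a nonzero decomposable $t\in U$, and $m$ distinct numbers $\lambda$ such that $T-\lambda t\in\sigma_r(U)$.
\end{lema}
\begin{proof}
First let $r=s$. Take $E$ from Proposition \ref{section}, and let $u_1,\dots,u_D$ represent its points on $X_{a,b}$. Put
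$$E_0:=\langle u_1,\dots,u_{s-1}\rangle,\qquad E_j:=E_0+\C u_j\quad(s\le j\le D).$$
The $E_j$ with $j\ge s$ are distinct hyperplanes of $E$, and any two of them meet in $E_0$. Choose $M\in E$ outside all of them. Let $e_1,\dots,e_s$ be a basis of $\C^s$, and in $U=\C^{a+1}\otimes\C^{b+1}\otimes\C^s$ put
$$T:=\sum_{i<s}u_i\otimes e_i+M\otimes e_s,\qquad t:=u_s\otimes e_s .$$
For each $j>s$ there is a unique $\lambda_j$ with $M-\lambda_ju_s\in E_j$. These $m$ numbers are distinct, since a coincidence would give $M\in E_0+\C u_s=E_s$. The tensor $T-\lambda_jt$ lies in $E_j\otimes\C^s$, and $E_j$ is spanned by $s$ decomposable tensors. Hence $T-\lambda_jt\in\sigma_s(U)$.

Suppose that $T\in\sigma_s(U)$. Write $T=\lim T^{(l)}$, where each $T^{(l)}$ is a sum of $s$ decomposable tensors. As a linear map on $(\C^s)^*$, the tensor $T$ is injective, with image $E':=E_0+\C M$. So for large $l$ the image of $T^{(l)}$ has dimension $s$. It is then spanned by $s$ distinct points of $X_{a,b}$, and it converges to $E'$ in the Grassmannian. Pass to a subsequence along which these $s$ points converge. Their limits lie in
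$$\PP(E')\cap X_{a,b}=\{[u_1],\dots,[u_{s-1}]\}.$$
For $s=1$ this is already absurd. For $s\ge2$, two of the points have the same limit $[u_i]$. A subsequence of the lines joining them converges to a line in $\PP(E')$. This line is tangent to the smooth variety $X_{a,b}$ at $[u_i]$, which contradicts transversality. Thus $T\notin\sigma_s(U)$.

Now suppose that $(U,T,t)$ works for $r$. Choose a homogeneous $f\in I_r(U)$ with $f(T)\ne0$, and $\ell\in U^*$ with $\ell(t)=1$. Lemma \ref{lift} shows that $T':=T+t\otimes x^G$ is not in $\sigma_{r+1}(U\otimes W_G)$. If $T-\lambda t\in\sigma_r(U)$, then $T'-\lambda t\in\sigma_{r+1}(U\otimes W_G)$. So $(U\otimes W_G,T',t)$ works for $r+1$.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{explicit}]
Apply Lemma \ref{line} with $r=k-1$, and choose a homogeneous $f\in I_r(U)$ with $f(T)\ne0$. Proposition \ref{up}, with $h=1$ and $t_1=t$, gives $V=U\otimes W_G$ and $F\in I_k(V)$ with $\Lambda F=f$. Put
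$$P:=T\otimes1,\qquad v:=t\otimes x^G .$$
The point $P$ is nonzero. It lies in $\sigma_k(V)$, because $T=(T-\lambda t)+\lambda t$ with $T-\lambda t\in\sigma_r(U)$ for some $\lambda$. For every polynomial $H$ on $V$ we have $dH_P(v)=(\Lambda H)(T)$.

In particular $dF_P(v)=f(T)\ne0$, so $v$ is not tangent to $\sigma_k(V)$. Now let $H\in J_{k,m}(V)$, and take $R$ from Proposition \ref{down}. The polynomial $R(T,\cdot)$ has degree less than $m$ and has $m$ roots. Thus it is zero, and $dH_P(v)=R(T,0)=0$. Hence $J_{k,m}(V)$ and $I_k(V)$ differ in the local ring at $P\ne0$. They define different projective schemes.
\end{proof}

\begin{proof}[Proof of Corollary \ref{phylo}]
In both cases we have found a space $V=V_1\otimes\dots\otimes V_n$, with all $\dim V_i\le k$, for which $J_{k,m}(V)$ does not define the projective scheme. Choose inclusions $V_i\subset\C^k$ and projections $\C^k\to V_i$, and put $V':=(\C^k)^{\otimes n}$. Restriction of polynomials maps $J_{k,m}(V')$ into $J_{k,m}(V)$. It maps $I_k(V')$ onto $I_k(V)$, as one sees by pulling back along the projections. So if $J_{k,m}(V')$ defined the projective scheme, then so would $J_{k,m}(V)$. The numerical examples come from $(a,b)=(3,6)$ and $(a,b)=(6,10)$.
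\end{proof}

\begin{rem}
One can also read the Question as asking that, for large $n$, all equations with $n$ factors come from flattenings to $n-1$ factors. The same lower bounds apply. Let $m<\nsch(k)$, and take $V$ with the least number $n$ of factors for which $J_{k,m}(V)$ does not define the projective scheme. Then $n>m$. By minimality, $J_{k,n-1}(V)\subset J_{k,m}(V):\m^\infty$. So flattenings to $n-1$ factors do not define the projective scheme of $\sigma_k(V)$ either.
\end{rem}

\section{Open problems}
The factor $(\log k)^2$ in Main Theorem \ref{main} is the codimension left over by Lemma \ref{translates}. We see no reason for it to be necessary.

\begin{question}
Is $\nsch(k)\ge2^{ck}$ for some $c>0$ and all large $k$?
\end{question}

The obstructions we found are infinitesimal. The linear bound suggested in \cite{Mic} could therefore still hold for sets.

\begin{question}
Is there a constant $C$ such that a tensor has border rank at most $k$ whenever all its flattenings to $Ck$ factors do?
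\end{question}

Our bounds give nothing new for $k=4$, which is the case of DNA.

\begin{question}
What are $\nu(4)$ and $\nsch(4)$?
\end{question}

\end{document}
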